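\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Weakly exact von Neumann algebras]{An Elementary Proof of Ozawa's Theorem on Weakly Exact von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{abstract}
Ozawa characterized Kirchberg's weakly exact von Neumann algebras by a local approximation property, and also as normal retracts of biduals of exact operator systems. We prove this theorem using nothing deeper than the Hahn--Banach and Arveson extension theorems. The approximating maps are given by an explicit formula. The local reflexivity of exact operator systems, the deep ingredient of the original argument, is deduced directly from an elementary matrix inequality.
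\end{abstract}
\maketitle

\section{Introduction}
Weak exactness is Kirchberg's counterpart, for von Neumann algebras, of exactness for $C^*$-algebras \cite{kicm}. Its basic characterizations are due to Ozawa \cite{oz}; see also \cite[Chapter 14]{bo}. They were extended by Isono \cite{is} and by Ding and Peterson \cite{dp}, with applications to permanence properties and to biexactness. The purpose of this note is to give a simpler and self-contained proof of Ozawa's theorem.

We follow the notation of \cite{oz}. Thus $J\triangleleft B$ indicates that $J$ is a closed ideal of a $C^*$-algebra $B$, with quotient map $Q$. Representations, and $C^*$-algebras other than ideals, are unital. The symbols $\otimes$ and $\otimes_{\min}$ denote the algebraic and the completed minimal tensor products, and ``unital completely positive'' is shortened to ``u.c.p.'' An element is \emph{strictly positive} if it is positive and invertible. For a von Neumann algebra $M$, a representation of $M\otimes_{\min}B$ is \emph{left normal} if it is normal on $M\otimes1$.

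\begin{defn}\label{def}
Let $M$ be a von Neumann algebra. Given $J\triangleleft B$, each left normal representation $\pi$ of $M\otimes_{\min}B$ that vanishes on $M\otimes J$ induces a representation $\tilde\pi$ of $M\otimes(B/J)$. One calls $M$ \emph{weakly exact} if every $\tilde\pi$ arising in this way is continuous for the minimal norm.
\end{defn}

An operator system $S$ is \emph{exact} if the canonical contraction
\[
(S\otimes_{\min}B)/(S\otimes_{\min}J)\to S\otimes_{\min}(B/J)
\]
is isometric for all $J\triangleleft B$. Kirchberg \cite{kicm} showed that the weak closure of an exact $C^*$-algebra is weakly exact. Ozawa's theorem contains this result and gives a converse in terms of operator systems.

\begin{thm}[Ozawa \cite{oz}]\label{thm}
For a von Neumann algebra $M$ whose predual is separable, the following three conditions are equivalent.
\begin{enumerate}
\item $M$ is weakly exact.
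\item Every finite dimensional operator system $E\subset M$ admits nets of u.c.p.\ maps $\p_i\colon E\to\M_{n(i)}$ and $\psi_i\colon\p_i(E)\to M$ with $\psi_i\p_i(x)\to x$ ultrastrongly for all $x\in E$.
\item For some exact operator system $S$, one has $\id_M=\psi\p$ with normal u.c.p.\ maps $\p\colon M\to S^{**}$ and $\psi\colon S^{**}\to M$.
\end{enumerate}
Separability is not needed for $(1)\Leftrightarrow(2)\Leftarrow(3)$.
\end{thm}

We describe what changes in each implication.

In \cite{oz}, the implication $(1)\Rightarrow(2)$ passes through an analogue of property $C'$ and through operator space duality. This yields complete contractions, which are then perturbed to u.c.p.\ maps. We instead apply Definition~\ref{def} to a single positive element and separate two convex sets. The resulting maps are u.c.p.\ from the outset and have the form
\[
\psi_i\p_i(x)=c_ixc_i+\omega(x)(1-c_i^2),
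\]
where $\omega$ is a state and $c_i\to1$. The positive element is an order-theoretic version of the test used by Kirchberg and Pisier to characterize exactness locally \cite{ki,pi}. The closest earlier statement is \cite[Theorem 5.1]{dp}, which gives approximations in Magajna's $M$-topology. A similar cut and paste formula occurs in the perturbation step of \cite{dp}.

For $(2)\Rightarrow(3)$ we use Ozawa's recursive construction, but we stop before taking its inductive limit. This removes the need to prove that a quotient of an exact operator system by a complete $M$-ideal is exact.

Both that quotient argument and $(3)\Rightarrow(1)$ rest, in \cite{oz}, on the local reflexivity of exact operator systems, which is quoted from \cite{ki} and \cite[Corollary 4.8]{eor}. Its usual proof depends on Kirchberg's structure theory and on the theorem that injective von Neumann algebras are semidiscrete; see \cite[Chapter 9]{bo} and the introduction of \cite{is}. We prove it directly in Proposition~\ref{lr}. The tool is the recovery map of Accardi--Cecchini and Petz \cite{ac,pe}, with an inequality of Gao, Li, Marvian and Rouz\'e \cite{glmr} (see also \cite{cs,bh}), whose short proof is included. We have not seen this application elsewhere. A reader who prefers to quote local reflexivity, as in \cite{oz}, can skip Corollary~\ref{local}(a), Lemma~\ref{petz} and the proof of Proposition~\ref{lr}.

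The maps $\p_i$ in our proof are compressions, so Ozawa's application to groups follows at once.

\begin{cor}[Ozawa \cite{oz}]\label{cor}
A discrete group $\G$ is exact, that is, $C^*_{\mathrm r}\G$ is exact, precisely when $L\G$ is weakly exact.
\end{cor}

\section{Proofs}
For a Hilbert space $\hh$, let $K$ run through an upward directed family of finite dimensional subspaces with dense union, and let $\Phi_K\colon\B(\hh)\to\B(K)$ be the compression. We write $\Tr$ for the usual trace on matrices and $\tr$ for the normalized one. The first lemma reduces the construction of approximating maps to one inequality.

\begin{lem}\label{test}
Let $E\subset\B(\hh)$ be a finite dimensional operator system. There are a state $\omega$ on $E$, a pair $J\triangleleft B$ and a self-adjoint $z\in E\otimes B$ with the following properties.
\begin{enumerate}
\item[(a)] $(\id\otimes Q)(z)\ge0$ in $\B(\hh)\otimes_{\min}(B/J)$.
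\item[(b)] Suppose that $a\in\B(\hh)_+$ and that $z+a\otimes1$ is strictly positive modulo $\B(\hh)\otimes_{\min}J$. Then, for some $K$, the compression $\Phi_K$ is injective on $E$ and
\[
\psi(\Phi_K(x))=(1+a)^{-1/2}\bigl(x+\omega(x)a\bigr)(1+a)^{-1/2}
\]
defines a u.c.p.\ map on $\Phi_K(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $K_0$ such that $\Phi_{K_0}$ is injective on $E$, and put $\omega=\tr\circ\,\Phi_{K_0}$. For $K\supset K_0$ let
\[
P_K=\bigsqcup_{n\ge1}\{b\in E\otimes\M_n:(\Phi_K\otimes\id)(b)\ge0,\ (\omega\otimes\id)(b)=1\}.
\]
These sets are nonempty, consist of self-adjoint elements, and decrease as $K$ increases. Put $P=P_{K_0}$ and $m=\dim K_0$. For $b\in P$, the positive $m\times m$ operator matrix $(\Phi_{K_0}\otimes\id)(b)$ has diagonal entries with sum $m1$, so all its entries have norm at most $m$. The coefficients of $b$ in a basis of $E$ are fixed linear combinations of these entries, so they are bounded uniformly in $b$. We can therefore define
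\[
B=\prod_{b\in P}\M_{n(b)},\qquad z=(b)_{b\in P}\in E\otimes B,
\]
where $n(b)$ is the size of $b$. Let $p_K\in B$ be the central projection given by the indicator function of $P_K$, and let
\[
J=\{y\in B:\lim_K\|p_Ky\|=0\}.
\]
Since $Q(p_K)=1$ and $(1\otimes p_K)(\Phi_K\otimes\id)(z)\ge0$, we have $(\Phi_K\otimes Q)(z)\ge0$ for all $K\supset K_0$. This gives (a).

In the situation of (b), there are $\delta>0$ and a self-adjoint $y\in\B(\hh)\otimes_{\min}J$ with $z+a\otimes1\ge\delta1+y$. Choose $K$ with $\|(1\otimes p_K)y\|\le\delta$. Evaluation at the coordinates in $P_K$ gives
\[
b+a\otimes1\ge0\qquad(b\in P_K).
\]
Now take any $b\in E\otimes\M_n$ for which $(\Phi_K\otimes\id)(b)$ is strictly positive. Then $h=(\omega\otimes\id)(b)$ is strictly positive, and $(1\otimes h^{-1/2})b(1\otimes h^{-1/2})\in P_K$. Hence
\[
b+a\otimes(\omega\otimes\id)(b)\ge0.
\]
By continuity this holds whenever $(\Phi_K\otimes\id)(b)\ge0$. Thus the map $\Phi_K(x)\mapsto x+\omega(x)a$ is completely positive. It sends $1$ to $1+a$, which proves (b).
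\end{proof}

Taking $a$ to be a scalar recovers the local description of exact operator systems \cite{ki,pi}. We record it together with the easy converse that we need.

\begin{cor}\label{local}
Let $S\subset\B(\hh)$ be an operator system.
\begin{enumerate}
\item[(a)] If $S$ is exact, there are nets of u.c.p.\ maps $\alpha_i\colon\B(\hh)\to\M_{n(i)}$ and $\beta_i\colon\M_{n(i)}\to\B(\hh)$ with $\|\beta_i\alpha_i(x)-x\|\to0$ for all $x\in S$.
\item[(b)] If $S$ is the closure of an increasing union of operator systems, each having a unital complete order embedding into a matrix algebra, then $S$ is exact.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Apply Lemma~\ref{test} to a finite dimensional $E\subset S$, and put $r=\|z\|$. By exactness,
\[
\operatorname{dist}(r1-z,\,S\otimes_{\min}J)=\|r1-(\id\otimes Q)(z)\|\le r.
\]
So $z$ is positive modulo $\B(\hh)\otimes_{\min}J$, and we may take $a=\e1$ for any $\e>0$. Then $\|\psi\Phi_K(x)-x\|\le2\e\|x\|$ on $E$. Extend $\psi$ to $\B(K)$ by Arveson's theorem, and index the maps by $(E,\e)$.

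(b) Let $J\triangleleft B$ have approximate unit $(u_\lambda)$. For $F\subset\M_n$ and $w\in F\otimes B$, the elements $w(1\otimes u_\lambda)$ lie in $F\otimes J$. Since $\M_n(B)/\M_n(J)=\M_n(B/J)$, their distance from $w$ tends to $\|(\id\otimes Q)(w)\|$. Hence $\operatorname{dist}(w,S\otimes_{\min}J)\le\|(\id\otimes Q)(w)\|$ for a dense set of $w\in S\otimes_{\min}B$, and so for all $w$.
\end{proof}

Next comes the matrix inequality of \cite{glmr}. For a faithful state $\tau=\Tr(h\,\cdot\,)$ on $\M_m$ and a functional $g=\Tr(v\,\cdot\,)$ with $0\le g\le\tau$, put
\[
\chi(g\,|\,\tau)=g(h^{-1/2}vh^{-1/2}).
\]
This is a continuous function of $(g,\tau)$. It takes values in $[0,1]$, because $0\le v\le h$.

\begin{lem}\label{petz}
Let $\sigma\colon\M_n\to\M_m$ be u.c.p., and let $\tau$ be a state on $\M_m$ such that $\tau$ and $\tau\sigma$ are faithful. There is a u.c.p.\ map $\rho\colon\M_m\to\M_n$ such that
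\[
\|g-g\sigma\rho\|^2\le\chi(g\,|\,\tau)-\chi(g\sigma\,|\,\tau\sigma)
\qquad\text{whenever }0\le g\le\tau.
\]
\end{lem}

\begin{proof}
Give $\M_m$ the inner product $\ip{x,y}_\tau=\Tr(h^{1/2}xh^{1/2}y^*)$, and give $\M_n$ the corresponding inner product for $\tau\sigma$. The Cauchy--Schwarz inequality for $\Tr$ shows that $\|x\|_\tau\le\|x\|$. Let $\sigma_*$ be the adjoint of $\sigma$ with respect to $\Tr$. It is completely positive, and $\sigma_*(h)$ is the density of $\tau\sigma$. So
\[
\rho(y)=\sigma_*(h)^{-1/2}\,\sigma_*(h^{1/2}yh^{1/2})\,\sigma_*(h)^{-1/2}
\]
is u.c.p., and substitution gives $\ip{\sigma(x),y}_\tau=\ip{x,\rho(y)}_{\tau\sigma}$. Consequently $\sigma\rho$ is a positive operator on the Hilbert space $\M_m$. Being u.c.p., it contracts the $C^*$-norm, so its eigenvalues are at most $1$. Thus $0\le1-\sigma\rho\le1$ on this Hilbert space.

With $y=h^{-1/2}vh^{-1/2}$ we have $g=\ip{\,\cdot\,,y}_\tau$ and $\chi(g\,|\,\tau)=\|y\|_\tau^2$. It follows that $g\sigma=\ip{\,\cdot\,,\rho(y)}_{\tau\sigma}$, so that $\chi(g\sigma\,|\,\tau\sigma)=\|\rho(y)\|_{\tau\sigma}^2$, and that $g\sigma\rho=\ip{\,\cdot\,,\sigma\rho(y)}_\tau$. Therefore
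\[
\|g-g\sigma\rho\|^2\le\|(1-\sigma\rho)y\|_\tau^2\le\ip{(1-\sigma\rho)y,y}_\tau=\|y\|_\tau^2-\|\rho(y)\|_{\tau\sigma}^2.\qedhere
\]
\end{proof}

We can now prove local reflexivity, in the form in which it will be used. The approximations of Corollary~\ref{local}(a) are pointwise on $S$ and need not persist on $S^{**}$. Lemma~\ref{petz} lets us replace $\alpha_i$ by a map for which the error, tested on finitely many functionals, is uniformly small on the unit ball of $S$. Such an estimate does pass to $S^{**}$.

\begin{prop}[\cite{ki,eor}]\label{lr}
Let $S$ be an exact operator system, $C$ a $C^*$-algebra, and $g$ a state on $S\otimes_{\min}C$. Let $\hat g$ be the functional on $S^{**}\otimes C$ that agrees with $g$ on $S\otimes C$ and is weak$^*$-continuous in the first variable. Then $|\hat g(w)|\le\|w\|_{\min}$ for every $w\in S^{**}\otimes C$.
\end{prop}

\begin{proof}
Write $w=\sum_{j=1}^dx_j\otimes c_j$ with $0\le c_j\le1$, and put $c_0=1$. Let $S\subset\B(\hh)$ and take $\alpha_i,\beta_i$ from Corollary~\ref{local}(a). After mixing $\beta_i$ with a small multiple of $\tr(\cdot)1$, we may assume that the composition of any state with $\beta_i$ is faithful. This ensures that all the states appearing as second arguments of $\chi$ below are faithful. Limits in $i$ are taken along a fixed ultrafilter containing the tails of the index set.

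Let $\Omega$ be the nonempty set of states on $\B(\hh)\otimes_{\min}C$ that extend $g$. For $f\in\Omega$ write $f_j=f(\,\cdot\otimes c_j)$, so that $0\le f_j\le f_0$, and define
\[
e(f)=\lim_i\sum_{j=1}^d\chi(f_j\beta_i\,|\,f_0\beta_i)\in[0,d].
\]
Given $\e>0$, choose $f\in\Omega$ with $e(f)<\inf_\Omega e+\e^2$. The weak$^*$-limit
\[
f'=\lim_i f\circ(\beta_i\alpha_i\otimes\id)
\]
again belongs to $\Omega$, so $e(f')>e(f)-\e^2$. Hence one member $\beta\colon\M_n\to\B(\hh)$ of the net $(\beta_i)$ satisfies
\[
\sum_{j=1}^d\chi(f'_j\beta\,|\,f'_0\beta)>e(f)-\e^2.
\]
Fix this $\beta$ and put $\sigma_i=\alpha_i\beta\colon\M_n\to\M_{n(i)}$. Then $f_j\beta_i\sigma_i\to f'_j\beta$ in the finite dimensional space $\M_n^*$. By the continuity of $\chi$,
\[
\lim_i\sum_{j=1}^d\bigl(\chi(f_j\beta_i\,|\,f_0\beta_i)-\chi(f_j\beta_i\sigma_i\,|\,f_0\beta_i\sigma_i)\bigr)<\e^2.
\]
Lemma~\ref{petz}, applied to $\sigma_i$ and $f_0\beta_i$, gives u.c.p.\ maps $\rho_i\colon\M_{n(i)}\to\M_n$ with
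\[
\lim_i\|f_j\beta_i-f_j\beta_i\sigma_i\rho_i\|\le\e\qquad(1\le j\le d).
\]
Define a u.c.p.\ map $\rho\colon S\to\M_n$ by $\rho(x)=\lim_i\rho_i\alpha_i(x)$. Evaluating the functionals in the last display at $\alpha_i(x)$ and taking the limit, we obtain
\[
|g(x\otimes c_j)-f'(\beta\rho(x)\otimes c_j)|\le\e\|x\|\qquad(x\in S).
\]
This is a norm estimate in $S^*$, so it remains true on $S^{**}$, with $\hat g$ and $\rho^{**}$ in place of $g$ and $\rho$. As $\beta\rho^{**}\colon S^{**}\to\B(\hh)$ is u.c.p.,
\[
|\hat g(w)|\le|f'((\beta\rho^{**}\otimes\id)(w))|+\e\sum_j\|x_j\|\le\|w\|_{\min}+\e\sum_j\|x_j\|.
\]
Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Ad} $(1)\Rightarrow(2)$:
Let $E\subset M\subset\B(\hh)$, and take $\omega$, $J\triangleleft B$ and $z$ from Lemma~\ref{test}. We work in
\[
D=(M\otimes_{\min}B)/(M\otimes_{\min}J).
\]
Let $f$ be a state on $D$ that is normal on $M\otimes1$. Its GNS representation is left normal, because the positive functional $f(x^*\cdot x\otimes y^*y)$ on $M$ is dominated by the normal functional $\|y\|^2f(x^*\cdot x\otimes1)$ for all $x\in M$ and $y\in B$. Weak exactness and Lemma~\ref{test}(a) therefore give $f(z)\ge0$.

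Let $\tau\in M_*^+$. We claim that $z+a\otimes1$ is strictly positive in $D$ for some $a\in M_+$ with $\tau(a)\le1$. If not, the convex set of these elements $z+a\otimes1$ misses the cone of strictly positive elements, which is open in the self-adjoint part of $D$. The Hahn--Banach theorem then gives a state $f$ on $D$ with
\[
f(z)+f(a\otimes1)\le0\qquad(a\in M_+,\ \tau(a)\le1).
\]
By homogeneity, $f(a\otimes1)\le\|z\|\tau(a)$ for all $a\in M_+$. So $f$ is normal on $M\otimes1$, and $f(z)\ge0$. Taking $a$ to be a small positive scalar contradicts the display, and the claim follows.

Choose such an element $a_\tau$ and put $c_\tau=(1+a_\tau)^{-1/2}\in M$. Lemma~\ref{test}(b) gives a compression $\p_\tau$ and a u.c.p.\ map $\psi_\tau\colon\p_\tau(E)\to M$ with
\[
\psi_\tau\p_\tau(x)=c_\tau xc_\tau+\omega(x)(1-c_\tau^2)\qquad(x\in E).
\]
Direct $M_*^+$ by its usual order. If $\mu\in M_*^+$ and $\tau\ge n\mu$, then $\mu((1-c_\tau)^2)\le\mu(a_\tau)\le1/n$. So the contractions $c_\tau$ converge ultrastrongly to $1$, which proves (2).

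\smallskip
\textbf{Ad} $(2)\Rightarrow(3)$:
Let $A\subset M$ be a separable, ultraweakly dense $C^*$-subalgebra, and let $\omega$ be a normal state on $M$. Put $|x|=\sum_{j\ge1}2^{-j}|\mu_j(x)|$, where $(\mu_j)$ is dense in the unit ball of $M_*$. This norm induces the ultraweak topology on bounded sets. Using (2), choose recursively finite dimensional operator systems $E_1\subset E_2\subset\cdots\subset M$, with $A$ in the norm closure of their union, and u.c.p.\ maps
\[
E_k\xrightarrow{\ \p_k\ }F_k\xrightarrow{\ \psi_k\ }E_{k+1},\qquad F_k=\p_k(E_k)\subset\M_{n(k)},
\]
such that $\theta_k=\psi_k\p_k$ satisfies $|\theta_k(x)-x|\le2^{-k}\|x\|$ on $E_k$. Let
\[
S_m=\Bigl\{(y_k)\in\prod_kF_k:y_{k+1}=\p_{k+1}\psi_k(y_k)\text{ for all }k\ge m\Bigr\}.
\]
These operator systems increase with $m$. The projection of $S_m$ onto $F_1\oplus\cdots\oplus F_m$ is a u.c.p.\ bijection with u.c.p.\ inverse. By Corollary~\ref{local}(b), the norm closure $S$ of $\bigcup_mS_m$ is exact.

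Take limits along a free ultrafilter on $\mathbb N$. The ultraweak limit $\psi((y_k))=\lim_k\psi_k(y_k)$ defines a u.c.p.\ map $S\to M$, which we extend to a normal u.c.p.\ map $\psi\colon S^{**}\to M$. Let $\iota_m\colon E_m\to S_m$ be the u.c.p.\ map whose first $m$ coordinates are $\omega(x)1,\dots,\omega(x)1,\p_m(x)$. Then
\[
|\psi\iota_m(x)-x|=\lim_k|\theta_k\cdots\theta_m(x)-x|\le2^{1-m}\|x\|\qquad(x\in E_m).
\]
So the pointwise weak$^*$-limit $\iota=\lim_m\iota_m\colon\bigcup_mE_m\to S^{**}$ is u.c.p.\ and satisfies $\psi\iota=\id$. Extend $\iota$ by norm continuity and restrict it to $A$. Its normal extension $\bar\iota\colon A^{**}\to S^{**}$ is u.c.p., and $\psi\bar\iota$ is the canonical normal surjection $q\colon A^{**}\to M$. If $p$ is the central support of $q$, then
\[
s(x)=(q|_{pA^{**}})^{-1}(x)+\omega(x)(1-p)
\]
is a normal u.c.p.\ right inverse of $q$. Take $\p=\bar\iota s$.

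\smallskip
\textbf{Ad} $(3)\Rightarrow(1)$ and $(2)\Rightarrow(1)$:
Let $J\triangleleft B$ and $\pi$ be as in Definition~\ref{def}. Put $C=B/J$, and let $f=\ip{\tilde\pi(\cdot)\xi,\xi}$ for a unit vector $\xi$. It suffices to prove $|f(w)|\le\|w\|_{\min}$ for all $w\in M\otimes C$, since this can then be applied to $w^*w$.

Let $S$ be any exact operator system and $\psi\colon S\to M$ any u.c.p.\ map. The state $\ip{\pi((\psi\otimes\id)(\cdot))\xi,\xi}$ on $S\otimes_{\min}B$ vanishes on $S\otimes_{\min}J$. By exactness, $g=f\circ(\psi\otimes\id)$ extends to a state on $S\otimes_{\min}C$.

Under (3), apply this to $\psi|_S$. Since $\psi$ is normal and $\pi$ is left normal, $\hat g=f\circ(\psi\otimes\id)$ on $S^{**}\otimes C$. Proposition~\ref{lr} gives
\[
|f(w)|=|\hat g((\p\otimes\id)(w))|\le\|w\|_{\min}.
\]
Under (2), choose $E$ with $w\in E\otimes C$, and apply the same observation to $\psi_i$ on $\p_i(E)$, which is exact by Corollary~\ref{local}(b). By left normality,
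\[
|f(w)|=\lim_i|f((\psi_i\p_i\otimes\id)(w))|\le\|w\|_{\min}.
\]
Separability was used only in $(2)\Rightarrow(3)$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A=C^*_{\mathrm r}\G$ is exact, then the maps $s$ and $q$ above show that $L\G$ satisfies (3) with $S=A$.

For the converse we follow \cite{oz}. By \cite{oz0}, it is enough to find, for each finite $\mathcal E\subset\G$ and $\e>0$, a positive definite kernel $u$ on $\G$ such that $\{rt^{-1}:u(r,t)\ne0\}$ is finite and $|u(r,t)-1|<\e$ whenever $rt^{-1}\in\mathcal E$. Apply the proof of $(1)\Rightarrow(2)$ to the operator system generated by $\lambda(\mathcal E)$, using the subspaces $K=\ell_2\mathcal F$ with $\mathcal F\subset\G$ finite. Extend $\psi_\tau$ to a u.c.p.\ map $\B(\ell_2\mathcal F)\to\B(\ell_2\G)$, and put $\theta=\psi_\tau\Phi_K$. The kernel
\[
u(r,t)=\ip{\theta(\lambda(rt^{-1}))\delta_t,\delta_r}
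\]
is positive definite and vanishes unless $rt^{-1}\in\mathcal F\mathcal F^{-1}$. If $\gamma=rt^{-1}\in\mathcal E$, then $\theta(\lambda(\gamma))$ lies in $L\G$ and commutes with right translations. Hence $u(r,t)=\ip{\theta(\lambda(\gamma))\delta_1,\delta_\gamma}$, which is within $\e$ of $1$ for large $\tau$.
\end{proof}

\end{document}
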